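\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.76,vscale=0.8]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{setup}[definition]{}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title{Bisections of a Lie groupoid without local additions}
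\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schmeding and Wockel that the bisections
of a locally convex Lie groupoid over a compact base form a Lie group. Local
additions are replaced by one lemma: charts along a section of a submersion can
be glued by rescaling. We also give short proofs of their results on the Lie
algebra and on regularity. The hypotheses on local additions and on local
exponentiality turn out to be unnecessary.
\end{abstract}

\tableofcontents

\section*{Introduction}

Diffeomorphism groups, gauge groups and automorphism groups of principal bundles
are all groups of bisections of Lie groupoids. After work of Rybicki in the
convenient setting \cite{Ryb}, Schmeding and Wockel \cite{SW} showed that over a
compact base the bisections form a locally convex Lie group. They also identified
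its Lie algebra and proved its regularity in two broad cases.

Their proof builds on the theory of manifolds of mappings and on the Lie group
structure of the diffeomorphism group. It requires a local addition on the arrow
manifold which is adapted to the source map. Such local additions then have to be
constructed, from sprays for Banach--Lie groupoids and from connections and
exponential charts for locally trivial ones. In finite dimensions there is a later
route through the Stacey--Roberts lemma, which says that composition with a
submersion is a submersion of mapping spaces; see \cite{AmS} and
\cite[Chapter~6]{Sch}. That lemma is itself proved by constructing compatible
local additions, as is its Banach version \cite{KS}. The recent extension to local
groupoids \cite{NR} follows \cite{SW}.

The proof given here uses none of this. A chart for the sections of a submersion
only requires a linearisation of the submersion along one section. Locally such
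linearisations exist by the definition of a submersion. Two of them differ by a
fibrewise diffeomorphism $\psi$ that can be arranged to be tangent to the identity.
The maps
\[
 v\longmapsto t^{-1}\psi(tv),\qquad 0\le t\le 1,
\]
connect $\psi$ to the identity, and their inverses are given by the same formula
with $\psi^{-1}$ in place of $\psi$. Letting $t$ be a cut-off function on the base
glues the two linearisations. No inverse function theorem is involved, so the model
spaces are arbitrary. The rest of the proof consists in writing down formulas and
applying the exponential law.

We now state the results. For a Lie groupoid $\cG=(G\toto M)$ we write $\Bis(\cG)$
for its group of bisections and $\Lf(\cG)$ for its Lie algebroid.

\begin{inttheorem}\label{thm:A}
Let $\cG=(G\toto M)$ be a locally convex Lie groupoid with $M$ compact. Then
$\Bis(\cG)$ is a split submanifold of $C^\infty(M,G)$, and with this structure it is
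a Lie group modelled on the space of sections $\Gamma(\Lf(\cG))$. This space is
metrisable if $G$ is locally metrisable.
\end{inttheorem}

The manifold structure on $C^\infty(M,G)$ is constructed along the way, and it is the
usual one whenever $G$ has a local addition (Remark~\ref{rem:usual}). Thus
Theorem~\ref{thm:A} contains \cite[Theorem~A]{SW}, where an adapted local addition is
assumed. Apart from basic calculus, the proof imports two facts: the exponential law
for functions with values in a locally convex space, and the openness of $\Diff(M)$
among the smooth self-maps of $M$.

\begin{inttheorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, the Lie algebra of $\Bis(\cG)$ is isomorphic,
as a topological Lie algebra and naturally in $\cG$, to $\Gamma(\Lf(\cG))$ with the
negative of the Lie algebroid bracket.
\end{inttheorem}

Let $H$ be a Lie group with Lie algebra $\mathfrak h$, and write $v.h$ for the right
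translate of $v\in\mathfrak h$ by $h\in H$. For $k\in\N_0\cup\{\infty\}$, the group $H$ is
\emph{$C^k$-regular} if for every $\xi\in C^k([0,1],\mathfrak h)$ the problem
\begin{equation}\label{eq:evol}
 \eta'(t)=\xi(t).\eta(t),\qquad \eta(0)=1
\end{equation}
has a $C^{k+1}$-solution $\Evol(\xi)\colon[0,1]\to H$, and $\Evol(\xi)(1)$ depends smoothly
on $\xi$. Solutions are unique in any Lie group. For every $k$, this property implies
$C^\infty$-regularity, which is regularity in the sense of Milnor \cite{Mil}.

\begin{inttheorem}\label{thm:C}
Let $\cG$ be as in Theorem~\ref{thm:A} and $k\in\N_0\cup\{\infty\}$. If $G$ is a Banach
manifold, or if $\cG$ is locally trivial with $C^k$-regular vertex group, then
$\Bis(\cG)$ is $C^k$-regular.
\end{inttheorem}

In \cite{SW} the vertex group is also assumed to be locally exponential. The two cases
are treated there separately, by explicit estimates for flows and by an extension of
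Lie groups. Here both reduce to solving one differential equation near one point. In
finite dimensions the three theorems give the following.

\begin{inttheorem}
The bisections of a finite-dimensional Lie groupoid $\cG$ over a compact base form a
regular Fr\'echet--Lie group. Its Lie algebra is $\Gamma(\Lf(\cG))$ with the negative of
the Lie algebroid bracket.
\end{inttheorem}

Several of the ideas below are borrowed. The rescaling $t^{-1}\psi(tv)$ is the classical
device for proving \emph{uniqueness} of tubular neighbourhoods
\cite[Chapter~4, \S5]{Hir}. We have not found it used for their existence in the
locally convex setting. Charts on spaces of sections from vector bundle neighbourhoods
go back to Palais \cite{Pal}; see also \cite{Ste}. Testing smoothness with the
exponential law, and treating inversion by implicit differentiation, is the method of
\cite[\S\S42--43]{KM}; compare the canonical manifolds of mappings of \cite{AGS}. The
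computation of the bracket is a shortened form of the one in \cite{SW}, which adapts an
argument of Milnor. The differential equation behind Theorem~\ref{thm:C} is the one used
in \cite{Ryb,SW}.

\section{Locally convex Lie groupoids and their bisections}

In this section we fix notation, which follows \cite{Mac,SW}. The facts from calculus
that we use are stated in Appendix~\ref{app}.

\begin{setup}
Manifolds are Hausdorff and modelled on locally convex spaces, and smoothness is meant
in the sense of Bastiani, as in \cite{Mil,Nee}. A \emph{submersion} is a map that is
locally a projection. Throughout, $M$ is a compact manifold without boundary; in
particular it is finite-dimensional. Spaces of smooth maps and of sections carry the
compact-open $C^\infty$-topology. In this topology the maps on $M$ with values in a
given open set form an open set, and composition with a fixed smooth map of the target
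is continuous.
\end{setup}

\begin{setup}
A \emph{Lie groupoid} $\cG=(G\toto M)$ is a groupoid whose source and target maps
$\alpha,\beta\colon G\to M$ are submersions and whose unit map $x\mapsto 1_x$, inversion
$\iota$ and multiplication $m(g,h)=gh$ are smooth. The product is defined on the
submanifold of $G\times G$ where $\alpha(g)=\beta(h)$. The groupoid is \emph{locally
trivial} if $(\beta,\alpha)\colon G\to M\times M$ is a surjective submersion. In that case
the \emph{vertex groups} $(\beta,\alpha)^{-1}(x,x)$ are mutually isomorphic Lie groups.

A \emph{bisection} is a smooth section $\sigma$ of $\alpha$ with
$\beta\circ\sigma\in\Diff(M)$. The bisections form a group with unit $1$ and operations
\begin{equation}\label{eq:ops}
 (\sigma\star\tau)(x)=\sigma\big(\beta(\tau(x))\big)\,\tau(x),\qquad
 \sigma^{-1}(x)=\iota\big(\sigma((\beta\circ\sigma)^{-1}(x))\big).
\end{equation}
\end{setup}

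\begin{setup}
The vector bundle of the Lie algebroid is $\Lf(\cG)=1^*\ker T\alpha$. For $g\in G$ let
$R_g\colon\alpha^{-1}(\beta(g))\to G$, $h\mapsto hg$. A section $X$ of $\Lf(\cG)$ extends to
the right-invariant vector field
\begin{equation}\label{eq:rinv}
 \overrightarrow X(g)=TR_g\big(X(\beta(g))\big)=Tm\big(X(\beta(g)),0_g\big)
\end{equation}
on $G$, which is tangent to the fibres of $\alpha$. The algebroid bracket is
$[X,Y]_{\Lf(\cG)}=[\overrightarrow X,\overrightarrow Y]\circ 1$.

The Lie algebra of a Lie group is defined with left-invariant vector fields. Hence the
right-invariant fields $v^\rho(h)=v.h$ satisfy $[v^\rho,w^\rho]=-[v,w]^\rho$.
\end{setup}

\section{The Lie group structure}

We first construct a manifold of sections for an arbitrary submersion $p\colon Q\to M$.
Write $\Gamma(p)$ for the space of its smooth sections, and $V_\sigma=\sigma^*\ker Tp$ for
the vertical bundle along $\sigma\in\Gamma(p)$.

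\begin{definition}
Let $U\subseteq M$ be open and $\pi\colon E\to U$ a vector bundle. A \emph{tube around
$\sigma$ over $U$} is a diffeomorphism $\theta$ from an open neighbourhood of the zero
section of $E$ onto an open subset of $Q$, such that $p\circ\theta=\pi$ and
$\theta(0_x)=\sigma(x)$. It is \emph{normalised} if $E=V_\sigma|_U$ and
$\frac{d}{dt}\big|_{t=0}\theta(tv)=v$ for all $v\in E$.
\end{definition}

\begin{lemma}\label{lem:tube}
Every $\sigma\in\Gamma(p)$ has a normalised tube over $M$.
\end{lemma}

\begin{proof}
Near a point of $\sigma(M)$, the map $p$ is a projection $U\times O\to U$ and
$\sigma(x)=(x,s(x))$. Then $(x,v)\mapsto(x,s(x)+v)$ is a normalised tube over $U$. As $M$
is compact, it suffices to produce a normalised tube over $U_1\cup U_2$ from normalised
tubes $\theta_1,\theta_2$ over $U_1,U_2$.

The sets $U_1\setminus U_2$ and $U_2\setminus U_1$ are disjoint and closed in $U_1\cup U_2$.
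Choose a smooth function $\lambda\colon U_1\cup U_2\to[0,1]$ that equals $0$ on an open
neighbourhood $W_1$ of the first and $1$ on an open neighbourhood $W_2$ of the second.
Then $W_1\cap W_2=\emptyset$ and $W_i\subseteq U_i$.

The map $\psi=\theta_1^{-1}\circ\theta_2$ is a fibre-preserving diffeomorphism between open
neighbourhoods of the zero section over $U_1\cap U_2$. It fixes the zero section, and its
fibre derivative there is the identity. For $v$ in the fibre over $x\in U_1\cap U_2$ with
$\lambda(x)v\in\dom\psi$, put
\[
 \psi_\lambda(v)=\begin{cases}\lambda(x)^{-1}\,\psi(\lambda(x)v)&\text{if }\lambda(x)\neq0,\\
 v&\text{if }\lambda(x)=0.\end{cases}
\]
In a trivialisation with $\psi(x,v)=(x,h(x,v))$, the second component of $\psi_\lambda$ is
the difference quotient $h^{[1]}((x,0),(0,v),\lambda(x))$. So $\psi_\lambda$ is smooth by
\ref{fact:quot}. Likewise $(\psi^{-1})_\lambda$ is smooth, and the formula shows that the
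two maps are mutually inverse. Their domains are open neighbourhoods of the zero section,
and the fibre derivative of $\psi_\lambda$ at zero is the identity. We thus have three
normalised tubes,
\[
 \theta_1\ \text{ over }W_1,\qquad \theta_1\circ\psi_\lambda\ \text{ over }U_1\cap U_2,\qquad
 \theta_2\ \text{ over }W_2,
\]
whose bases cover $U_1\cup U_2$. In fibres where $\lambda=0$ the middle one equals
$\theta_1$, and in fibres where $\lambda=1$ it is a restriction of $\theta_2$. Hence they
define a fibre-preserving local diffeomorphism on the union of their domains. On each
fibre it coincides with one of the three maps, so it is injective. It is therefore a
normalised tube over $U_1\cup U_2$.
\end{proof}

For a map $f$ from a set $L$ to a space of maps on $M$ we write $f^\wedge(l,x)=f(l)(x)$.
Evaluation at $x\in M$ is denoted by $\ev_x$.

\begin{proposition}\label{prop:sections}
The maps $\theta_*\colon s\mapsto\theta\circ s$, for all tubes $\theta$ over $M$, are the
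inverses of the charts of a smooth atlas on $\Gamma(p)$. Moreover:
\begin{enumerate}
\item[a)] Let $L$ be a manifold, possibly with boundary, and $r\in\N_0\cup\{\infty\}$. A map
$f\colon L\to\Gamma(p)$ is $C^r$ if and only if $f^\wedge$ is $C^{r,\infty}$. In particular,
$f$ is smooth if and only if $f^\wedge$ is, and the evaluation map $\Gamma(p)\times M\to Q$
is smooth.
\item[b)] The map $v\mapsto(x\mapsto T\ev_x(v))$ is an isomorphism
$T_\sigma\Gamma(p)\to\Gamma(V_\sigma)$ of topological vector spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
For a tube $\theta$ defined in the bundle $E$, the map $\theta_*$ is a homeomorphism from
the open set of sections of $E$ with values in $\dom\theta$ onto the open set of sections
of $p$ with values in $\im\theta$. These open sets cover $\Gamma(p)$ by
Lemma~\ref{lem:tube}. A change of charts $f$ satisfies
$f^\wedge(s,x)=\theta_2^{-1}(\theta_1(s(x)))$, so it is smooth by the exponential law
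\ref{fact:exp} for vector bundles.

a) Let $\theta$ be a tube around $f(l_0)$. If $f$ or $f^\wedge$ is continuous, then
$f(l)(M)\subseteq\im\theta$ for $l$ near $l_0$, because $M$ is compact. Now apply
\ref{fact:exp} to $\theta_*^{-1}\circ f$. For the evaluation map take $f=\id$.

b) Let $\theta$ be a normalised tube around $\sigma$. Its chart identifies
$X\in\Gamma(V_\sigma)$ with the velocity at $t=0$ of $t\mapsto\theta\circ(tX)$, and $T\ev_x$
sends this vector to $X(x)$.
\end{proof}

\begin{remark}\label{rem:usual}
For any manifold $N$, the space $C^\infty(M,N)$ is the space of sections of
$M\times N\to M$. So it is a manifold with property a). Suppose $N$ has a \emph{local
addition}, that is, a map $\Sigma\colon TN\supseteq\Omega\to N$ on an open neighbourhood of
the zero section with $\Sigma(0_y)=y$, such that $(\pi_{TN},\Sigma)$ is a diffeomorphism
onto an open subset of $N\times N$. Then $(x,v)\mapsto(x,\Sigma(v))$ is a tube in $f^*TN$
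around the graph of $f\in C^\infty(M,N)$. The charts of these tubes are the standard
charts used in \cite{SW}, so we recover the manifold structure considered there.
\end{remark}

The set $\Diff(M)$ is open in $C^\infty(M,M)$ by \cite[Chapter~2, Theorem~1.7]{Hir}. We need
one more fact about it.

\begin{lemma}\label{lem:inv}
The map $j\colon\Diff(M)\times M\to M$, $(\phi,y)\mapsto\phi^{-1}(y)$, is smooth.
\end{lemma}

\begin{proof}
Its graph $\{(\phi,y,x)\mid\phi(x)=y\}$ is closed and $M$ is compact, so $j$ is continuous.
Now work in charts, and let $e(\phi,x)$ be the smooth evaluation map. The matrix
$\partial_2e(\phi,x)$ is invertible. The finite-dimensional implicit function theorem,
applied to the equation $e(\phi+tu,x)=y+tw$ in the variables $(t,x)$, shows that $j$ has
the directional derivatives
\[
 dj(\phi,y;u,w)=\partial_2e(\phi,x)^{-1}\big(w-d_1e(\phi,x;u)\big),\qquad x=j(\phi,y).
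\]
If $j$ is $C^r$, then so is the right-hand side, and hence $j$ is $C^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use Proposition~\ref{prop:sections}~a) throughout. The map $\sigma\mapsto\beta\circ\sigma$
from $\Gamma(\alpha)$ to $C^\infty(M,M)$ is smooth, and $\Bis(\cG)$ is the preimage of
$\Diff(M)$. So $\Bis(\cG)$ is open in the manifold $\Gamma(\alpha)$. The two expressions in
\eqref{eq:ops} are built from evaluations, the map $j$ and the structure maps of $\cG$.
They are therefore smooth in $(\sigma,\tau,x)$ and $(\sigma,x)$ respectively, and $\Bis(\cG)$
is a Lie group. It is modelled on $\Gamma(V_1)=\Gamma(\Lf(\cG))$. If $G$ is locally
metrisable, then the fibres of $\Lf(\cG)$ are metrisable, and so is $\Gamma(\Lf(\cG))$ by
\ref{fact:exp}.

Finally, the set $\mathcal U=\{f\mid\alpha\circ f,\ \beta\circ f\in\Diff(M)\}$ is open in
$C^\infty(M,G)$. The map
\[
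 \Bis(\cG)\times\Diff(M)\to\mathcal U,\quad(\sigma,\phi)\mapsto\sigma\circ\phi,
 \qquad\text{has the inverse}\qquad
 f\mapsto\big(f\circ(\alpha\circ f)^{-1},\,\alpha\circ f\big).
\]
Both maps are smooth, for the same reason as the group operations. This diffeomorphism
takes $(\sigma,\id_M)$ to $\sigma$. Hence $\Bis(\cG)$, with the manifold structure just
constructed, is a split submanifold of $C^\infty(M,G)$.
\end{proof}

\begin{remark}\label{rem:functor}
In the same way, the action $(\sigma,g)\mapsto\sigma(\beta(g))g$ of $\Bis(\cG)$ on $G$ is
smooth, and a morphism $F$ of Lie groupoids over $M$ induces a smooth homomorphism
$\Bis(F)\colon\sigma\mapsto F\circ\sigma$.
\end{remark}

\section{The Lie algebra}

From now on we identify $T_1\Bis(\cG)$ with $\Gamma(\Lf(\cG))$ by
Proposition~\ref{prop:sections}~b), so that $T\ev_x(X)=X(x)$. By \eqref{eq:ops} we have
$\ev_x(\tau\star\sigma)=R_{\sigma(x)}\big(\ev_{\beta(\sigma(x))}(\tau)\big)$. Differentiating
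at $\tau=1$ and using \eqref{eq:rinv} gives
\begin{equation}\label{eq:related}
 T\ev_x(X.\sigma)=\overrightarrow X(\sigma(x))
 \qquad\text{for }X\in\Gamma(\Lf(\cG)),\ \sigma\in\Bis(\cG),\ x\in M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Equation \eqref{eq:related} says that $X^\rho$ and $\overrightarrow X$ are $\ev_x$-related.
Brackets of related vector fields are related. So the bracket of the Lie algebra of
$\Bis(\cG)$ satisfies
\[
 -[X,Y](x)=T\ev_x\big([X^\rho,Y^\rho](1)\big)
 =[\overrightarrow X,\overrightarrow Y](1_x)=[X,Y]_{\Lf(\cG)}(x).
\]
For a morphism $F$ over $M$ we have $\ev_x\circ\Bis(F)=F\circ\ev_x$. Hence
$T_1\Bis(F)(X)=TF\circ X$, which is the asserted naturality.
\end{proof}

\section{Regularity}

In this section $\cG$ and $k$ satisfy the hypotheses of Theorem~\ref{thm:C}, and
$P=C^k([0,1],\Gamma(\Lf(\cG)))$. By \eqref{eq:related} and
Proposition~\ref{prop:sections}~b), a $C^1$-curve $\eta$ in $\Bis(\cG)$ satisfies
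$\eta'(t)=\xi(t).\eta(t)$ if and only if each of the curves $c=\ev_x\circ\eta$ satisfies
\begin{equation}\label{eq:ode}
 c'(t)=\overrightarrow{\xi(t)}\,(c(t)).
\end{equation}
Solutions of \eqref{eq:ode} stay in one fibre of $\alpha$, and their right translates are
again solutions. We only have to solve this equation locally.

\begin{lemma}\label{lem:local}
Solutions of \eqref{eq:ode} on an interval are determined by their value at one time. Each
point $(t_0,\xi_0,x_0)\in[0,1]\times P\times M$ has a neighbourhood $J\times P_0\times U_0$,
with $J$ an interval, on which there is a $C^{1,\infty}$-map
$c\colon J\times(P_0\times U_0)\to G$ such that $c(\cdot,\xi,x)$ solves \eqref{eq:ode} and
$c(t_0,\xi,x)=1_x$.
\end{lemma}

\begin{proof}
The map $(t,\xi)\mapsto\xi(t)$ is $C^{k,\infty}$ by \ref{fact:exp}, and
$(X,g)\mapsto\overrightarrow X(g)$ is smooth by \eqref{eq:rinv}. So
$(t,(g,\xi))\mapsto\overrightarrow{\xi(t)}(g)$ is $C^{k,\infty}$. If $G$ is a Banach manifold,
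the lemma is therefore the Picard--Lindel\"of theorem \ref{fact:ode}, applied in a chart.

Let $\cG$ be locally trivial, with vertex group $H$ at $x_0$. A local section of
$(\beta,\alpha)$ gives arrows $b(y)$ from $x_0$ to $y$ that depend smoothly on $y$ in an open
neighbourhood $U$ of $x_0$. The map $(y,h,x)\mapsto b(y)\,h\,b(x)^{-1}$ is a diffeomorphism
from $U\times H\times U$ onto $\beta^{-1}(U)\cap\alpha^{-1}(U)$. It turns the multiplication
into $(z,h,y)(y,\tilde h,x)=(z,h\tilde h,x)$. Write $X(y)=(a_X(y),\omega_X(y),0)$, where
$a_X(y)\in T_yU$ and $\omega_X(y)\in\mathfrak h$ are smooth in $(X,y)$. Then \eqref{eq:ode}
becomes
\[
 y'=a_{\xi(t)}(y),\qquad h'=\omega_{\xi(t)}(y).h,\qquad x'=0 .
\]
The first equation is finite-dimensional and does not involve $h$. The second is then of
the form \eqref{eq:evol}. So solutions through a unit are locally unique. Right translation
gives local uniqueness at every arrow, and hence uniqueness on intervals.

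By \ref{fact:ode}, the first equation has a $C^{k,\infty}$ family of solutions $y(t,\xi,x)$
with $y(t_0,\xi,x)=x$, which is also $C^{1,\infty}$, on some $J\times(P_0\times U_0)$ with $J$
compact. Then $\gamma(t,\xi,x)=\omega_{\xi(t)}(y(t,\xi,x))$ is $C^{k,\infty}$. So
$(\xi,x)\mapsto\gamma(\cdot,\xi,x)\in C^k(J,\mathfrak h)$ is smooth by \ref{fact:exp}. By
\ref{fact:evol}, the equation $h'=\gamma.h$ has a $C^{1,\infty}$ family of solutions
$h(t,\xi,x)$ on $J$. Take
$c(t,\xi,x)=\big(y(t,\xi,x),\,h(t,\xi,x)h(t_0,\xi,x)^{-1},\,x\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $\xi_0\in P$ and $t_0\in[0,1]$. Cover $M$ by finitely many sets $U_0$ as in
Lemma~\ref{lem:local}, and intersect the corresponding sets $J$ and $P_0$. By uniqueness the
local solutions form one $C^{1,\infty}$-map $c\colon J\times(P_0\times M)\to G$, and
$\alpha(c(t,\xi,x))=x$. By Proposition~\ref{prop:sections}~a), the section
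$\eta(t,\xi)=c(t,\xi,\cdot)\in\Gamma(\alpha)$ is continuous in $(t,\xi)$, of class $C^1$ in $t$
and smooth in $\xi$. Since $\eta(t_0,\xi_0)=1$ and $\Bis(\cG)$ is open in $\Gamma(\alpha)$, we
can shrink $J$ and $P_0$ so that $\eta$ takes values in $\Bis(\cG)$. Then
$\partial_t\eta(t,\xi)=\xi(t).\eta(t,\xi)$.

Now let $t_0$ vary. By compactness there are a subdivision $0=s_0<\dots<s_n=1$ and a
neighbourhood $P_1$ of $\xi_0$ with such a map $\eta_i$ on each $[s_{i-1},s_i]\times P_1$. For
$\xi\in P_1$ put $\Evol(\xi)(0)=1$ and, recursively,
\[
 \Evol(\xi)(t)=\eta_i(t,\xi)\star\eta_i(s_{i-1},\xi)^{-1}\star\Evol(\xi)(s_{i-1})
 \qquad\text{for }t\in[s_{i-1},s_i].
\]
This curve is continuous and solves \eqref{eq:evol} on each piece. The equation then shows
that it is $C^1$, and inductively that it is $C^{k+1}$. Its endpoint is a finite product of
smooth functions of $\xi\in P_1$. As $\xi_0$ was arbitrary, $\Bis(\cG)$ is $C^k$-regular.
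\end{proof}

\appendix
\section{Background from locally convex calculus}\label{app}

We state here the general facts used above. Only \ref{fact:quot} and \ref{fact:exp} enter
the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{setup}\label{fact:crs}
A map between open subsets of locally convex spaces is $C^r$ if its iterated directional
derivatives of order at most $r$ exist and are jointly continuous in the point and the
directions. A map on a product is $C^{r,s}$ if the same holds for the derivatives of order
at most $r$ in the first and at most $s$ in the second variable. At boundary points one
asks for continuous extensions of the derivatives. The $C^{\infty,\infty}$-maps are the smooth
maps. The class $C^{r,s}$ is preserved under $f\mapsto g\circ f\circ(g_1\times g_2)$ for
smooth $g,g_1,g_2$, and exchanging the variables exchanges $r$ and $s$. See \cite{AlS}.
\end{setup}

\begin{setup}[Difference quotients]\label{fact:quot}
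Let $h\colon O\to F$ be a smooth map from an open subset of a locally convex space to a
locally convex space. Then
\[
 h^{[1]}(z,w,t)=t^{-1}\big(h(z+tw)-h(z)\big)\quad(t\neq0),\qquad h^{[1]}(z,w,0)=dh(z;w)
\]
is smooth on the open set where $z\in O$ and $z+tw\in O$; see \cite[Proposition~7.4]{BGN}.
The reason is that near $t=0$ it equals $\int_0^1dh(z+stw;w)\,ds$. No completeness of $F$
is required.
\end{setup}

\begin{setup}[Exponential law]\label{fact:exp}
Let $L$ and $K$ be manifolds, possibly with boundary, with $K$ finite-dimensional. Let $F$
be a locally convex space and $r,s\in\N_0\cup\{\infty\}$. A map $f\colon L\to C^s(K,F)$ is
$C^r$ if and only if $f^\wedge\colon L\times K\to F$ is $C^{r,s}$ \cite[Theorem~B]{AlS}.

Let $E\to M$ be a vector bundle, trivialised with fibres $F_i$ over finitely many chart
domains $U_i$ covering $M$. Restriction identifies $\Gamma(E)$ with the closed subspace of
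$\prod_iC^\infty(U_i,F_i)$ defined by the transition conditions. So $\Gamma(E)$ is a locally
convex space, which is metrisable (respectively Fr\'echet) if the $F_i$ are.
Differentiability of a map into a closed subspace of a product can be tested on the
components. Hence $f\colon L\to\Gamma(E)$ is $C^r$ if and only if $f^\wedge$ is
$C^{r,\infty}$. In particular, the evaluation map $\Gamma(E)\times M\to E$ is smooth.
\end{setup}

\begin{setup}[Picard--Lindel\"of with parameters]\label{fact:ode}
Let $O$ be open in a Banach space $B$, let $P$ be a locally convex space, and let
$f\colon[0,1]\times(O\times P)\to B$ be $C^{k,\infty}$. Solutions of $c'(t)=f(t,c(t),\xi)$ are
determined by their value at one time. Each $(t_0,z_0,\xi_0)$ has a neighbourhood
$J\times O_0\times P_0$, with $J$ an interval, such that the solution with $c(t_0)=z$ exists
on $J$ for all $(z,\xi)\in O_0\times P_0$ and is a $C^{k+1,\infty}$-function of $(t,(z,\xi))$
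\cite[Theorem~C]{AlS}.
\end{setup}

\begin{setup}[Evolution in a regular Lie group]\label{fact:evol}
If $H$ is $C^k$-regular, then $\Evol\colon C^k([0,1],\mathfrak h)\to C^{k+1}([0,1],H)$ is smooth
\cite[Theorem~A]{Glo}. (The reference uses left evolutions; inversion in $H$ exchanges the
two conventions.) By the exponential law, $(t,\gamma)\mapsto\Evol(\gamma)(t)$ is then
$C^{k+1,\infty}$. An affine change of variable gives the same statement on any compact
interval.
\end{setup}

\end{document}
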